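\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Einstein equations in the dynamics of a stable quantum liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Galilean superfluid, with no constraints and no ghosts, whose
two-fluid hydrodynamics gives all ten linearized Einstein equations for
quasiparticle matter with an error of order $c^2/V^2$. Here $c$ is the
``speed of light'' and $V$ is the speed of the fastest collective mode. For
$V=\infty$ and a heavy condensate the nonlinear Einstein equations follow to
all orders of formal perturbation theory. The error cannot be removed. We
derive two inequalities which exclude exact Einstein gravity in every stable
isotropic medium with finite $V$, and the model saturates both.
\end{abstract}

\maketitle

\section{Introduction. From the analogy to Einstein equations.}

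Volovik \cite{Volovik} interpreted the Landau-Khalatnikov two-fluid
hydrodynamics \cite{Khalatnikov} as a theory of gravity. The condensate
supplies a metric, the quasiparticles are the ``matter'', and each acts on the
other. Only the matter half of this theory is covariant. The metric obeys the
continuity and London equations, and the Einstein term is negligible beside
the kinetic energy of the superflow. Volovik saw the obstacle in superfluidity
and asked for a medium whose effective gravity is that of Einstein.

Later work on the backreaction of phonons
\cite{Schutzhold,KeserGalitski} retains the Euler equations as the equations
for the metric. Scalar gravity has been found in condensates: a Poisson
equation with short range \cite{Girelli}, and Nordstr\"om gravity in a
relativistic condensate \cite{Belenchia}. Waves of helicity $\pm2$ have been
found in spin nematics \cite{Chojnacki} and in lattice models \cite{Xu,GuWen}.
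The controlled lattice models have nonlinear dispersion, while for the model
aimed at the linearized Einstein action there is no controlled approximation
\cite{GuWen}. Closest to our aim are two field theories. Schmelzer's ether
\cite{Schmelzer} has general relativity as a limit, but its derivation does not
provide a positive energy. Barcel\'o {\it et al.} \cite{Barcelo} obtain the
gauge symmetry of linearized gravity on a subspace of solutions, from which the
dangerous modes are excluded.

Positivity is the real difficulty. Einstein's theory removes its modes of
negative energy by constraints. The collective variables of a liquid can be
disturbed in any way, and no small disturbance of the ground state may lower
the energy. The known impossibility theorems do not say whether this is
compatible with Einstein gravity. They assume exact Lorentz invariance
\cite{WeinbergWitten,Guo}, or concern the nonlinear Gauss law and leave the
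linear theory unrestricted \cite{Marolf}.

Here we settle the question for the linear response of an isotropic medium.
In Sec.~\ref{Model} we give, for every $V\geq2c$, a superfluid whose small
perturbations have non-negative energy and travel no faster than $V$. Its
two-fluid equations reproduce Newton's law, the full deflection of ``light''
and the emission of gravitational waves exactly, and the rest of linearized
Einstein gravity up to $O(c^2/V^2)$. In Sec.~\ref{Bounds} we show that every
stable isotropic medium deviates from Einstein gravity by at least this order,
even if its matter is massless. Thus the obstacle is the finite speed of
signals, and superfluidity is harmless. As far as we know, both results are
new.

\section{Effective metric as response of the vacuum to ``matter''.}

\subsection{Quasiparticles and effective metric.}

We put $c=1$ and $\kappa=8\pi G$. The quasiparticles have the spectrum
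\begin{equation}
\tilde E={\bf p}\cdot{\bf v}+e^{\phi}\sqrt{M^2+\gamma^{ij}p_ip_j}\,,\qquad
\gamma_{ij}=(e^{2q})_{ij}\,,
\label{Spectrum}
\end{equation}
where $q$ is a symmetric matrix and the mass $M$ may be zero. The
corresponding interval is
\begin{equation}
ds^2=-e^{2\phi}dt^2+\gamma_{ij}(dx^i-v^idt)(dx^j-v^jdt)\,.
\label{Metric}
\end{equation}
The distribution function $f$ obeys the kinetic equation with Hamiltonian
$\tilde E$, and collisions conserve energy and momentum. This gives
$T^{\mu\nu}{}_{;\nu}=0$ whatever the dynamics of the metric \cite{Volovik}.

Matter enters the energy density of the liquid through
$\sum_{\bf p}\tilde Ef$. To first order in the fields this term changes by
$-T\cdot h$, where
\begin{equation}
T=(S_{ij},P_i,\rho)\,,\qquad h=(q_{ij},-v_i,-\phi)\,,\qquad
T\cdot h=S_{ij}q_{ij}-{\bf P}\cdot{\bf v}-\rho\phi
=\tfrac12T^{\mu\nu}\delta g_{\mu\nu}\,.
\label{Coupling}
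\end{equation}
Here $\rho=\sum fE$, ${\bf P}=\sum f{\bf p}$ and $S_{ij}=\sum fp_ip_j/E$, with
$E=(M^2+p^2)^{1/2}$. We write $S=S_{ii}$. Massless matter has $S=\rho$.

\subsection{Deviation from Einstein gravity.}

Take a source proportional to $e^{i(kz-\omega t)}$ and put $s=\omega/k$. The
retarded response corresponds to ${\rm Im}\,\omega>0$. In the lowest order the
source is conserved:
\begin{equation}
P_z=s\rho\,,\qquad S_{zj}=sP_j\,.
\label{Conservation}
\end{equation}
Its independent amplitudes are the transverse traceless stress $S^{TT}_{ij}$
(helicity $\pm2$), the transverse momentum ${\bf P}_\perp$ (helicity $\pm1$),
and $\rho$ and $\Sigma=S_{xx}+S_{yy}$ (helicity 0). Note that
$S=\Sigma+s^2\rho$.

An ``inner'' observer measures the field $h$ of this source with a conserved
probe $T'\propto e^{-i(kz-\omega t)}$, whose amplitudes also obey
Eq.~(\ref{Conservation}). The measured quantity is
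\begin{equation}
X(T',T)=\frac{k^2}{\kappa}\,T'\cdot h\,.
\end{equation}
In Einstein's theory
$\delta g_{\mu\nu}=2\kappa(T_{\mu\nu}-\frac12\eta_{\mu\nu}T^\alpha_\alpha)/(k^2-\omega^2)$
up to a coordinate transformation. With Eq.~(\ref{Conservation}) this gives
\begin{equation}
X_E(T',T)=\frac{S'^{TT}_{ij}S^{TT}_{ij}}{1-s^2}
-2{\bf P}'_\perp\cdot{\bf P}_\perp
+\frac{1-s^2}{2}\rho'\rho+\frac12(\rho'\Sigma+\Sigma'\rho)\,.
\label{XE}
\end{equation}
We define the deviation as $\Delta=X-X_E$.

The form $X_E$ is nondegenerate on conserved sources. Hence there is a unique
conserved $\tau$ such that $X_E(T',\tau)=\Delta(T',T)$ for all conserved $T'$.
A field orthogonal to all such $T'$ has the form
$\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. The linearized Einstein tensor of
$h$ is therefore
\begin{equation}
G_{\mu\nu}=\kappa(T_{\mu\nu}+\tau_{\mu\nu})\,,
\label{EinsteinTau}
\end{equation}
and the linearized Einstein equations hold if and only if $\Delta=0$.

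\section{Two-fluid hydrodynamics with Einstein gravity.}\label{Model}

\subsection{Order parameter and energy functional.}

Our liquid has the density $n$ of atoms of mass $m$, the curl-free superfluid
velocity ${\bf v}_{\rm s}$, and twelve soft components of the order parameter.
These are a {\it traceless} symmetric tensor $q_{ij}$, a scalar $\phi$, and two
vectors ${\bf b}$ and ${\bf A}$. The quasiparticles have the spectrum
(\ref{Spectrum}) with ${\bf v}={\bf v}_{\rm s}+{\bf b}$ and $\det\gamma=1$. They
do not feel ${\bf A}$. The Lagrangian of the order parameter is
\begin{align}
\kappa{\cal L}={}&\frac12e^\phi\left(K_{ij}K^{ij}-K^2+R\right)
-{\bf F}^2-\frac13(\nabla\cdot{\bf A})^2-\frac14(\nabla\times{\bf b})^2
+\frac1{V^2}\left(\dot\phi^2+\frac{\dot{\bf b}^2+\dot{\bf A}^2}{3}\right),
\label{Lagrangian}\\
{\bf F}={}&\nabla\phi-\tfrac12{\bf D}+\tfrac12\nabla\times{\bf A}\,,\qquad
D_i=\partial_jq_{ij}\,,\qquad
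K_{ij}=\tfrac12e^{-\phi}(\dot\gamma_{ij}+L_{\bf b}\gamma_{ij})\,.
\nonumber
\end{align}
The dot means $\partial_t+{\bf v}_{\rm s}\cdot\nabla$, $L_{\bf b}$ is the Lie
derivative, and $R$ is the scalar curvature of $\gamma$. The first term is the
Einstein Lagrangian in $3+1$ form \cite{ADM}, with indices contracted by
$\gamma$. All other terms use the flat metric of the laboratory. We take
$V\geq2$.

Giving dynamics to the lapse and shift is a known device in Hamiltonian
relativity \cite{HilditchRichter}. So is the replacement of a constraint by a
fast wave in fluid mechanics and electrodynamics \cite{Chorin,Munz}. The point
of the particular combination (\ref{Lagrangian}) is that it also makes the
energy of small perturbations non-negative.

Since $\det\gamma=1$, the trace $K=e^{-\phi}\nabla\cdot{\bf b}$ contains no time
derivative. The part of ${\cal L}$ quadratic in the twelve velocities is thus
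positive definite. The Legendre transformation is local and produces no
constraints. Let $x_a$ be the twelve fields, $\pi_a$ their momenta, and
${\cal H}$ the Hamiltonian density at ${\bf v}_{\rm s}=0$. The energy of the
liquid has the Landau-Khalatnikov form
\begin{equation}
{\cal E}=\int d^3r\Big(\frac m2n{\bf v}_{\rm s}^2+\epsilon(n)
+{\bf v}_{\rm s}\cdot{\bf P}_{\rm op}+{\cal H}+\sum_{\bf p}\tilde Ef\Big)\,,
\qquad {\bf P}_{\rm op}=-\sum_a\pi_a\nabla x_a\,.
\label{Energy}
\end{equation}
The equations of motion are the Hamilton equations for $x_a,\pi_a$, the
kinetic equation for $f$, and
\begin{equation}
m\,\partial_tn+\nabla\cdot(mn{\bf v}_{\rm s}+{\bf P}_{\rm op}+{\bf P})=0\,,\qquad
m\,\partial_t{\bf v}_{\rm s}+\nabla\frac{\delta{\cal E}}{\delta n}=0\,.
\label{London}
\end{equation}
The mass current equals the total momentum density, as Galilean invariance
requires. We assume that the speed of sound, $c_{\rm s}^2=n\epsilon''/m$,
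satisfies $0<c_{\rm s}\leq V$.

\subsection{Stability of the vacuum.}

The vacuum has constant $n$ and ${\bf v}_{\rm s}=x_a=\pi_a=f=0$. Let angular
brackets denote the symmetric traceless part, and introduce
\begin{equation}
({\rm curl}\,q)_{ij}=e_{kl\langle i}\partial_kq_{j\rangle l}\,,\qquad
C_{ij}=({\rm curl}\,q)_{ij}+\partial_{\langle i}A_{j\rangle}\,.
\end{equation}
To second order in the fields, and up to spatial divergences,
\begin{align}
\tfrac12e^\phi(K_{ij}K^{ij}-K^2+R)&\simeq
\tfrac12\dot q_{ij}^2+\dot q_{ij}\partial_ib_j+\tfrac14(\nabla\times{\bf b})^2
-\tfrac12(\partial_kq_{ij})^2+{\bf D}^2-{\bf D}\cdot\nabla\phi\,,\nonumber\\
{\bf F}^2&\simeq(\nabla\phi)^2-{\bf D}\cdot\nabla\phi+\tfrac14{\bf D}^2
-\tfrac12{\bf D}\cdot\nabla\times{\bf A}+\tfrac14(\nabla\times{\bf A})^2\,,
\nonumber\\
\tfrac12C_{ij}^2&\simeq\tfrac12(\partial_kq_{ij})^2-\tfrac34{\bf D}^2
-\tfrac12{\bf D}\cdot\nabla\times{\bf A}+\tfrac14(\nabla\times{\bf A})^2
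+\tfrac13(\nabla\cdot{\bf A})^2\,.
\end{align}
Substitution into Eq.~(\ref{Lagrangian}) gives
\begin{equation}
\kappa{\cal L}_2=\frac12\dot q_{ij}^2+\dot q_{ij}\partial_ib_j
+\frac\mu2(\dot{\bf b}^2+\dot{\bf A}^2)+\frac{\dot\phi^2}{V^2}
-\frac12C_{ij}^2-(\nabla\phi)^2\,,\qquad \mu=\frac2{3V^2}\,.
\label{L2}
\end{equation}
The second term is linear in velocities and drops out of the energy. What
remains is a sum of squares:
\begin{equation}
\kappa{\cal H}_2=\frac12\dot q_{ij}^2+\frac12C_{ij}^2
+\frac\mu2(\dot{\bf b}^2+\dot{\bf A}^2)+\frac{\dot\phi^2}{V^2}+(\nabla\phi)^2\,.
\label{H2}
\end{equation}
At fixed number of atoms the condensate adds
$\frac12mn{\bf v}_{\rm s}^2+\frac12\epsilon''\delta n^2$. Thus the quadratic
energy is non-negative for all initial data.

\subsection{Role of the superflow.}

In the linear approximation sound decouples from the order parameter, and
Eqs.~(\ref{London}) give
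\begin{equation}
v_{{\rm s}z}=-\frac{c_{\rm s}^2}{c_{\rm s}^2-s^2}\,\frac{P_z}{mn}\,.
\end{equation}
Its contribution to $X$ carries the factor $k^2/\kappa mn$ and vanishes in the
hydrodynamic limit, $k\to0$ at fixed $s$. This factor is the ratio of the
Einstein term to the kinetic energy of the superflow, whose smallness was the
obstacle in Ref.~\cite{Volovik}. Here it helps. The heavy condensate hardly
responds to matter, and the metric is carried by the soft fields. From now on
we work in this limit, so that ${\bf v}={\bf b}$.

\subsection{Gravitational field of quasiparticles.}\label{Linear}

The equations that follow from ${\cal L}_2+T\cdot h$ are
\begin{align}
\ddot q_{ij}+\partial_{\langle i}\dot b_{j\rangle}+({\rm curl}\,C)_{ij}
&=\kappa S_{\langle ij\rangle}\,,&
\mu\ddot b_i+\partial_j\dot q_{ij}&=-\kappa P_i\,,\nonumber\\
\mu\ddot A_i-\partial_jC_{ij}&=0\,,&
V^{-2}\ddot\phi-\nabla^2\phi&=-\tfrac12\kappa\rho\,.
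\label{FieldEqs}
\end{align}
For the variables $(\dot q,C,\dot{\bf b},\dot{\bf A},\dot\phi,\nabla\phi)$ this
is a symmetric hyperbolic system with energy (\ref{H2}). The pair $\dot q,C$
plays the part of the electric and magnetic fields in the Maxwell form of
gravitational waves \cite{Barnett}. We solve the system for a conserved source
in units $\kappa=k=1$. On a traceless tensor of helicity $\lambda$ the operator
curl is multiplication by $\lambda/2$.

For helicity $\pm2$ we have $(1-s^2)q_{ij}=S_{ij}^{TT}$. This gives exactly the
first term of Eq.~(\ref{XE}).

For helicity $\eta=\pm1$ let $q$ and $C$ denote the components $q_{z\perp}$ and
$C_{z\perp}$, and let $b,A,P$ be the transverse vectors. Then
\begin{equation}
-s^2q+\frac s2b+\frac\eta2C=sP\,,\qquad -\mu s^2b+sq=-P\,,\qquad
-\mu s^2A=iC\,,\qquad C=\frac{\eta q+iA}2\,.
\end{equation}
With $y=3V^2/4$ and $\Gamma=(y-s^2)^2-s^2/4$ the solution is
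\begin{equation}
sq=-\frac{(y-s^2)^2}{\Gamma}P\,,\qquad b=-\frac y{2\Gamma}P\,,\qquad
C=-\frac{\eta s^2q}{2(y-s^2)}\,.
\label{Vector}
\end{equation}
It contributes $P'\cdot(2sq-b)=[-2+(y-s^2)/2\Gamma]\,P'\cdot P$ to $X$.

For helicity 0 put $q_{ij}=Q\,{\rm diag}(-\frac12,-\frac12,1)$. The component
$A_z$ obeys a free wave equation with speed $V$ and is not excited. The
equations for $Q$ and $b_z$ are
\begin{equation}
-s^2Q+\tfrac23sb_z=s^2\rho-\tfrac13S\,,\qquad -\mu s^2b_z+sQ=-s\rho\,.
\end{equation}
Together with the equation for $\phi$ they give
\begin{equation}
Q=-\rho-\frac S{3(V^2-s^2)}\,,\qquad sb_z=-\frac{V^2S}{2(V^2-s^2)}\,,\qquad
\phi=-\frac{V^2\rho}{2(V^2-s^2)}\,.
\label{Scalar}
\end{equation}
The contribution to $X$ is $(s^2\rho'-\frac12\Sigma')Q-\rho'(sb_z+\phi)$.

Adding the three sectors and subtracting Eq.~(\ref{XE}), we obtain the complete
deviation from Einstein gravity:
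\begin{equation}
\Delta(T',T)=\frac{\frac16S'S+\frac12P'_zP_z}{V^2-s^2}
+\frac{y-s^2}{2\Gamma}\,{\bf P}'_\perp\cdot{\bf P}_\perp\,.
\label{Delta}
\end{equation}
The extra source in Eq.~(\ref{EinsteinTau}) has no helicity $\pm2$ part, and
its other amplitudes are
\begin{equation}
\rho_\tau=\frac S{3(V^2-s^2)}\,,\qquad
\Sigma_\tau=\frac{3s^2\rho+(2s^2-1)S}{3(V^2-s^2)}\,,\qquad
{\bf P}_{\tau\perp}=-\frac{y-s^2}{4\Gamma}{\bf P}_\perp\,.
\label{Tau}
\end{equation}
{\it Thus at fixed $\omega/k$ all ten linearized Einstein equations hold up to
$O(V^{-2})$.} For static dust $\tau=0$, so Newton's law and the deflection of
``light'' have exactly their Einstein values. The dragging of frames by a
stationary current is multiplied by $1-1/(3V^2)$.

The nonzero wave speeds are $1$, $V$ and the roots of $\Gamma$, which are
$|s|=(y+\frac1{16})^{1/2}\pm\frac14$. These roots do not exceed $V$ when
$V\geq2$. So $V$ is indeed the largest speed in the liquid.

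Some static deformations cost no energy in Eq.~(\ref{H2}). Correspondingly
$q_{z\perp}$ and $b_z$ have poles at $s=0$, and a stationary current or pressure
makes them drift linearly in time. Since $X$ has no such pole, the drift is a
coordinate transformation for the inner observer. It does, however, limit the
time for which the linear approximation holds at a given amplitude.

\subsection{Nonlinear Einstein equations.}

Now keep the full Lagrangian (\ref{Lagrangian}), with $V=\infty$ and with the
condensate frozen, ${\bf v}_{\rm s}=0$. Consider fields for which
\begin{equation}
{\bf F}=0\,,\qquad\nabla\cdot{\bf A}=0\,,\qquad\nabla\times{\bf b}=0\,.
\label{Gauge}
\end{equation}
After ${\bf A}$ is eliminated, the metric is subject to four coordinate
conditions: $\det\gamma=1$, ${\bf b}$ is a gradient, and
$2\nabla^2\phi=\partial_i\partial_jq_{ij}$. {\it For asymptotically flat fields
obeying Eq.~(\ref{Gauge}), the equations of the liquid are equivalent to the
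full Einstein equations.}

Indeed, the variations of the three squares in Eq.~(\ref{Lagrangian}) vanish on
such fields. Put $E^{\mu\nu}=G^{\mu\nu}-\kappa T^{\mu\nu}$, and let $N^\mu$ be
the unit normal to the slices $t={\rm const}$. Variation of $\phi$ and ${\bf b}$
gives $E^{\mu\nu}N_\nu=0$. Variation of $q$ sets the traceless spatial part of
$E^{\mu\nu}$ to zero. The equations of the liquid therefore say that
$E^{\mu\nu}=\sigma(g^{\mu\nu}+N^\mu N^\nu)$ for some function $\sigma$. The
Bianchi identity and the kinetic equation give $E^{\mu\nu}{}_{;\nu}=0$, whose
spatial part is $\partial_i(e^\phi\sigma)=0$. Since $\sigma$ vanishes at
infinity, it vanishes everywhere.

In perturbation theory the conditions (\ref{Gauge}) need not be imposed. At
$V=\infty$, Eqs.~(\ref{Vector}) and (\ref{Scalar}) give $b_\perp=C=0$ and
$Q=2\phi$. As ${\bf F}_\perp=-i\eta C$ and $F_z=i(\phi-Q/2)$, the linear response
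to any conserved source obeys Eq.~(\ref{Gauge}) and all ten linearized Einstein
equations.

Expand now the fields in a formal series in $\kappa$, with the retarded
solution at each order. Suppose that Eq.~(\ref{Gauge}) and the Einstein
equations hold below order $j$. The three squares are exactly quadratic in
$x_a$, so they add no nonlinear terms. The equations of order $j$ are thus
Eqs.~(\ref{FieldEqs}) at $V=\infty$, with the same effective source as in
Einstein's theory. This source is conserved, by the Bianchi identity and the
equations of lower order. The linear result then extends the hypothesis to
order $j$. By induction the series satisfies the Einstein equations to all
orders.

\subsection{Painlev\'e-Gullstrand black hole.}

At finite $V$ the equations of the preceding subsection acquire only the terms
$2\ddot\phi/V^2$, $\mu\ddot{\bf b}$ and $\mu\ddot{\bf A}$, which vanish for
stationary fields. Take
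\begin{equation}
{\bf b}=-\sqrt{r_S/r}\;\hat{\bf r}\,,\qquad
q=\phi={\bf A}={\bf v}_{\rm s}=f=0\,,\qquad n={\rm const}\,.
\end{equation}
The metric (\ref{Metric}) is the Schwarzschild solution in
Painlev\'e-Gullstrand form, and Eq.~(\ref{Gauge}) holds. Moreover
${\bf P}_{\rm op}=0$, because only $q$ has nonzero momentum and $\nabla q=0$.
Hence Eqs.~(\ref{London}) hold too. This is an exact solution at $r>0$ for
every finite $V$ and $n$. Its horizon is regular without the tuned external
force that a radial flow of an ordinary condensate requires
\cite{Liberati,Volovik}.

\section{Vacuum stability vs exact Einstein gravity.}\label{Bounds}

\subsection{General stable medium.}

We now leave the model and consider any medium, superfluid or not, coupled to
matter by Eq.~(\ref{Coupling}). Its linear response is
$h=\kappa\chi(\omega,k)T$, where the $10\times10$ matrix $\chi$ is the Fourier
transform of a real retarded kernel. The medium has no constraints, so the
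response is defined for every $T$, conserved or not. We assume three
properties.

(i) {\it Isotropy and hydrodynamic scaling.} The matrix $\chi$ is covariant
under rotations and homogeneous of degree $-2$ in $(\omega,k)$. If the medium
has a microscopic scale, $\chi$ means the limit of
$\varepsilon^2\chi(\varepsilon\omega,\varepsilon k)$ as $\varepsilon\to0$, which
is assumed to exist. This is the limit in which Einstein gravity would have to
emerge.

(ii) {\it Stability.} For real $k$, ${\rm Im}\,\omega>0$ and every complex $T$,
\begin{equation}
{\rm Im}\,(\omega\,T^\dagger\chi T)\geq0\,.
\label{Passivity}
\end{equation}
Up to a positive factor, the left side is the work $\int dt\,T\cdot\dot h$ done
by a source that has grown from zero. A medium that starts in its ground state
can only receive work, with or without dissipation.

(iii) {\it Finite speed of signals.} The matrix $\chi$ is analytic for
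${\rm Im}\,\omega>V|{\rm Im}\,k|$. This is the Fourier form of the statement that
the kernel vanishes at $r>Vt$. Its use in dispersion relations goes back to
Leontovich \cite{Leontovich}.

The liquid of Sec.~\ref{Model} has all three properties, since
Eqs.~(\ref{FieldEqs}) are symmetric hyperbolic with speeds up to $V$ and give
$\frac d{dt}\int{\cal H}_2=\int T\cdot\dot h$ for every $T$.

\subsection{Spectral representation and sum rule.}

Put $Z(s)=s\chi(s,1)$, so that $sX=T'\cdot ZT$. By Eq.~(\ref{Passivity}),
${\rm Im}\,Z=(Z-Z^\dagger)/2i$ is non-negative in the upper half plane. The
matrix Herglotz theorem \cite{Gesztesy} states that any such analytic function
has the form
\begin{equation}
Z(s)=Z_0+Z_1s+\int dW(u)\left(\frac1{u-s}-\frac u{1+u^2}\right).
\end{equation}
Here $Z_0$ is Hermitian, $Z_1\geq0$, and the non-negative matrix measure $dW$
is the weak limit of $\pi^{-1}{\rm Im}\,Z(u+i0)\,du$.

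On the positive imaginary axis, scaling gives $Z(s)=-\chi(i,i/s)/s$. By (iii)
the right side is analytic in the whole region $|s|>V$, and so continues $Z$ to
it. For real $s$ in this region both arguments of $\chi$ are imaginary, and $Z$
is a real matrix. Its imaginary part is then non-negative and traceless, hence
zero. Also $Z\to-\chi(i,0)/s$ at infinity. Therefore
\begin{equation}
Z(s)=\int_{-V}^V\frac{dW(u)}{u-s}\,,\qquad dW\geq0\,,\qquad
W\equiv\int dW=\chi(i,0)\,.
\label{Spectral}
\end{equation}

The total weight $W$ is a response at $k=0$, so it commutes with all rotations.
The traceless stress is the only part of $T$ with spin 2. Thus $W$ does not mix
it with the other parts, and is a multiple of unity on it. If this multiple is
zero, $dW$ vanishes on traceless stresses and matter emits no gravitational
waves at all. This is the case of $^4$He. Otherwise we define $\kappa$ by
\begin{equation}
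WT=T\quad\mbox{for every purely traceless stress }T\,.
\label{SumRule}
\end{equation}
By the first term of Eq.~(\ref{XE}) at $s\to\infty$, this is the only possible
value of $\kappa$ if the medium is to obey Einstein equations. It agrees with
the $\kappa$ of Sec.~\ref{Model}.

We now test the medium with sources that grow as $e^{\zeta kt}$, that is at
$s=i\zeta$ with $\zeta>0$.

\subsection{Response to pressure.}

Take $T'=T$ with $S_{xx}=S_{yy}=\frac12$ and all other components zero. This
source is conserved for every $s$, and Eq.~(\ref{XE}) gives $X_E=0$. Its
traceless part is ${\rm diag}(\frac16,\frac16,-\frac13)$, with squared norm
$\frac16$. Eq.~(\ref{SumRule}) and $W\geq0$ then give $T\cdot WT\geq\frac16$.
From Eq.~(\ref{Spectral}) we obtain the first inequality:
\begin{equation}
{\rm Re}\,\Delta(i\zeta)=\int_{-V}^V\frac{T\cdot dW(u)\,T}{u^2+\zeta^2}
\geq\frac1{6(V^2+\zeta^2)}\,.
\label{Bound1}
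\end{equation}
For this source $S=1$ and ${\bf P}=0$. Thus the deviation (\ref{Delta}) of our
liquid equals the right side for all $\zeta$. {\it The bound, including the
factor $\frac16$, is the best possible for every $V\geq2$.}

The origin of this bound is the negative kinetic energy of the conformal factor
in Einstein's theory \cite{GHP}. There the trace of the metric cancels the
response of the traceless part. A stable medium cannot make this cancellation.
It can only move the unwanted spectral weight to its fastest mode.

\subsection{Response to massless quasiparticles.}

The preceding source has $T^\mu_\mu\neq0$. Phonons and Weyl quasiparticles do
not feel the conformal factor, so one might hope that for them the Einstein
equations can be exact. They cannot.

The conserved source of helicity 0 with $S=\rho=1$ is
\begin{equation}
T(s)=I+sJ+\left(s^2-\tfrac13\right)Y\,.
\end{equation}
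Here $I$ has $\rho=1$ and $S_{ij}=\delta_{ij}/3$, $J$ has only $P_z=1$, and $Y$
is the traceless stress ${\rm diag}(-\frac12,-\frac12,1)$. Take $T'=T$. Since
$\Sigma=1-s^2$, Einstein's theory gives $X_E=\frac32(1-s^2)$.

The vectors $I,J,Y$ are real, so only the real symmetric part of $dW$ enters.
This part is also non-negative, and we keep the same symbol for it. The
expression $T(s)\cdot dW(u)\,T(s)=\sum_jp_js^j$ is a quartic polynomial in $s$
with real coefficients, the highest of which are
\begin{equation}
p_4=Y\cdot dW\,Y\,,\qquad p_3=2Y\cdot dW\,J\,,\qquad
p_2=J\cdot dW\,J+2Y\cdot dW\left(I-\tfrac13Y\right).
\end{equation}
Divide it by $u-s$. The remainder is
$d\nu(u)=T(u)\cdot dW(u)\,T(u)\geq0$. The part of the quotient that is odd in
$s$ equals $-p_4s^3-(p_2+up_3+u^2p_4)s$. The sum rule (\ref{SumRule}) gives
$Y\cdot WY=\frac32$ and $Y\cdot WI=0$, whence
\begin{equation}
\int p_4=\frac32\,,\qquad\int(p_2+up_3+u^2p_4)=B-1\,,\qquad
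B=\int(J+uY)\cdot dW(u)\,(J+uY)\geq0\,.
\end{equation}
Thus, with some real constants $a_0$ and $a_2$,
\begin{equation}
sX=\int_{-V}^V\frac{d\nu(u)}{u-s}-\frac32s^3+(1-B)s+a_2s^2+a_0\,.
\end{equation}
At $s=i\zeta$ the constants $a_0,a_2$ do not contribute to ${\rm Re}\,X$.
Subtracting $X_E$, we find
\begin{equation}
\frac12+{\rm Re}\,\Delta(i\zeta)=\int_{-V}^V\frac{d\nu(u)}{u^2+\zeta^2}-B\,.
\end{equation}
For $|u|\leq V$ the ratio $(V^2+\zeta^2)/(u^2+\zeta^2)$ does not increase with
$\zeta$. Neither does $-B(V^2+\zeta^2)$. This gives the second inequality:
\begin{equation}
\frac d{d\zeta}\left[(V^2+\zeta^2)
\left(\frac12+{\rm Re}\,\Delta(i\zeta)\right)\right]\leq0\,.
\label{Bound2}
\end{equation}
Einstein's value $\Delta=0$ violates it. More precisely, for any
$0<\zeta_1<\zeta_2$ it implies
\begin{equation}
\max_{j=1,2}|\Delta(i\zeta_j)|\geq
\frac{\zeta_2^2-\zeta_1^2}{2(2V^2+\zeta_1^2+\zeta_2^2)}\,.
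\end{equation}
{\it No medium with properties (i)--(iii) obeys the linearized Einstein
equations, even for massless matter, and the deviation is at least of order
$V^{-2}$.} Extra scalar fields coupled to $T^\mu_\mu$ do not help, since this
source does not excite them. Nordstr\"om gravity \cite{Belenchia} escapes
because it has no response of spin 2.

For our liquid Eq.~(\ref{Delta}) gives
$\Delta(i\zeta)=(\frac16-\frac12\zeta^2)/(V^2+\zeta^2)$. The bracket in
Eq.~(\ref{Bound2}) is then the constant $\frac12V^2+\frac16$. So the same liquid
saturates the second inequality too.

\section{Conclusion.}

The two-fluid equations can be more than an analog of the Einstein equations.
With the order parameter of Eq.~(\ref{Lagrangian}) they reproduce linearized
Einstein gravity as accurately as the inequalities (\ref{Bound1}) and
(\ref{Bound2}) permit any stable isotropic medium to do. Einstein's theory is
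related to this liquid as incompressible flow is to compressible flow. Its
constraints appear when the fast modes become instantaneous. Conversely, an
accurate Einstein gravity in a stable medium requires collective modes much
faster than ``light''.

Three problems remain. First, our functional is phenomenological. The Einstein
term, the relative coefficients and the absence of a potential for $x_a$ are
chosen, and we have not derived them from a system of atoms. In particular, we
have not addressed the cosmological constant. Second, the energy has been shown
to be non-negative only to second order around the vacuum. The stability of
strong fields, including the black hole, is open. Third, for time-dependent
fields the nonlinear result concerns the limiting equations at $V=\infty$ and
their formal perturbation series. We have not proved that the nonlinear
solutions converge as $V\to\infty$.

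\end{document}
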